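\documentclass[pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Rey{\mathrm{Re}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Exact conditional Lagrangian acceleration statistics in a
multifractal Langevin model with Gaussian distributed velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A second-order Langevin equation, driven by a large-scale velocity and
by a multiplicative cascade which stops where the local Reynolds
number falls to one, is used to describe a fluid particle in developed
turbulence. The model is causal and stationary, and its velocity is
exactly Gaussian. We obtain the acceleration distribution conditioned
on velocity at every Reynolds number. At high Reynolds numbers the
conditional moments are confluent hypergeometric functions of velocity,
flat at the origin and of power-law form at large speeds. We prove
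two-sided bounds on the structure functions of all orders $p\ge2$,
uniform in time lag and Reynolds number, which give the multifractal
laws of the inertial, intermediate and dissipative ranges. Causal models
have so far lacked the last two of these laws, and the multifractal
formalism provides no trajectories. One choice of the cascade realizes
the She-L\'ev\^eque predictions, including the conditional variance
exponent 4.57. Another fits the larger Reynolds number exponents of
acceleration moments found in recent direct numerical simulations.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The velocity $u$ of a fluid particle in developed turbulence
is nearly Gaussian, whereas its acceleration $a$ is among the most
intermittent quantities measured in fluids~\cite{LaPorta,Mordant}. The
two are not independent. The conditional variance $\la a^2|u\ra$ grows
strongly with speed, while the shape of the conditional probability
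density function (PDF) changes little~\cite{Mordant,Sawford03,Crawford}.

Aringazin~\cite{Aringazin} described the conditional and unconditional
data with one set of parameters. He took the stationary PDF of the
Laval-Dubrulle-Nazarenko (LDN) model~\cite{LDN}, let two noise parameters
depend exponentially on $u$, and averaged over Gaussian $u$. In that
work the velocity is a frozen random parameter. The relation $a=\dot u$
is not imposed, the velocity dependence is fitted, and neither Reynolds
number dependence nor two-time statistics is obtained.

Second-order Langevin models do impose $a=\dot u$. The Gaussian model of
Sawford~\cite{Sawford91} was combined with log-normal
dissipation~\cite{PopeChen} by Reynolds~\cite{Reynolds} and by Lamorgese
et al.~\cite{Lamorgese}. Zamansky~\cite{Zamansky} built a vector model on
a conditional variance taken from direct numerical simulations (DNS),
and studied it numerically.

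The multifractal formalism~\cite{Borgas,Chevillard,Biferale} predicts
much more. Its dissipative scale fluctuates~\cite{PV,Nelkin}, which gives
anomalous Reynolds number exponents and an intermediate dissipation
range~\cite{FV}. Biferale et al.~\cite{Biferale} obtained in this way
$\la a^2|u\ra\propto|u|^{4.57}$, a law meant for large speeds only. The
formalism is a set of rules for one scale at a time, and it does not
define a trajectory.

Viggiano et al.~\cite{Viggiano} constructed a causal, infinitely
differentiable process with multifractal inertial range. They found that
it misses the rapid rise of flatness in the dissipative range, which the
formalism captures through its fluctuating dissipative time. The recent
causal construction of Schmitt and Huang~\cite{Schmitt} also has a fixed
cutoff. Multifractal increment and gradient statistics can be imposed on
an ensemble of Gaussian fields~\cite{Warnecke}, but there the
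intermittency comes from mixing different Gaussian realizations.

Buaria and Sreenivasan~\cite{Buaria22} showed by DNS that acceleration
moments grow with Reynolds number faster than the standard Eulerian
cascade models predict. A dynamical model should therefore admit a
general Lagrangian cascade.

Here we construct a causal stationary process with $a=\dot u$ and exactly
Gaussian $u$, for which the conditional PDF is explicit and the
multifractal laws can be proved at all time lags. To our knowledge no
earlier process has these properties. The scaling exponents themselves
are those anticipated in Refs.~\cite{Borgas,Chevillard,Biferale,FV}. What
is new is the process, the proofs, and the conditional statistics at all
speeds, Eqs.~(\ref{PDF}), (\ref{Kummer}) and (\ref{zero}). The work is
analytic, and all data quoted are from the literature.

Section~\ref{Sec:Model} defines the model and finds its stationary state.
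Section~\ref{Sec:Cond} derives the conditional acceleration statistics
and compares them with published results. Section~\ref{Sec:Incr} treats
velocity increments, and Sec.~\ref{Sec:Disc} discusses what has and has
not been achieved.

\section{Langevin model with a fluctuating dissipative time}
\label{Sec:Model}

Vectors have $d$ components, with $d=1$ or $3$ in applications. The
integral length and the root mean square of a velocity component are set
to one, so that the viscosity is $\nu=1/\Rey$, with $\Rey\ge1$. As in the
LDN approach, the velocity has a large-scale and a small-scale part,
\be\label{split}
u=U+\sigma v,\qquad \sigma^2=1-r,
\ee
where $0<r<1$ is the fraction of energy in the large scales. The first
part is the stationary solution of
\be\label{U}
\ddot U+2\dot U+U=2\sqrt r\,\Gamma_1 .
\ee
Here and below $\Gamma_1,\Gamma_2$ are independent unit white noises. At
equal times $U$ and $\dot U$ are independent Gaussian vectors with
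variance $r$ per component. We write $w=|U|$.

The cascade is specified by a random multiplier $W$ with
\be\label{W}
0<W\le2,\qquad \la W\ra=1 .
\ee
The upper bound says that velocity increments do not grow toward small
scales. We assume that $Y=\ln(4/W)$ is non-arithmetic, i.e., not confined
to the multiples of one number. The function
\be\label{zeta}
\zeta(p)=p/2-\log_2\la W^{p/2}\ra
\ee
is then increasing and strictly concave, with $\zeta(2)=1$.

Level $k=1,2,\dots$ carries a multiplier $W_k$, which is redrawn
independently from the law of $W$ at Poisson times of rate $2^kw(t)$.
Thus in the clock $\theta=\int_0^tw\,dt'$ the cascade is stationary and
independent of $U$. Cascades of this kind appear in
Refs.~\cite{Sequential,Calvet}. Level $n$ has turnover time $2^{-n}/w$,
energy flux $w^3\epsilon_n$, and local Reynolds number $R_n$, where
\be
\epsilon_n=W_1\cdots W_n,\quad R_n=4^{-n}\epsilon_nR,\quad R=w\Rey,
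\ee
and $\epsilon_0=1$. The cascade stops at the level
\be\label{N}
N=\min\{n\ge0:\ R_n\le1\}.
\ee
Since $R_{n+1}\le R_n/2$, we have $N\le1+\log_2R$ for $R>1$, and doubling
$R$ raises $N$ by at most one. The local Kolmogorov frequency and
acceleration are
\be
\gamma=2^Nw,\qquad A=(\nu\gamma^3)^{1/2}.
\ee

The small-scale velocity obeys
\be\label{Langevin}
\dot v=Ab,\qquad \dot b=-Av-\gamma b+\sqrt{2\gamma}\,\Gamma_2 ,
\ee
and so
\be\label{a}
a=\dot u=\dot U+\sigma Ab .
\ee
The whole system is Markovian. Its only inputs are $\Rey$, $r$ and the law
of $W$. For constant coefficients Eq.~(\ref{Langevin}) is of Sawford's
form, and the use of a Gaussian-preserving equation with random
coefficients follows Refs.~\cite{PopeChen,Reynolds,Lamorgese}. As in
Ref.~\cite{Aringazin}, the additive noise acting on $a$ has a velocity
dependent intensity. Here it is $\sigma^2\nu\gamma^4$ and is fixed by the
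cutoff rule (\ref{N}).

We call the histories of $U$ and of all $W_k$ the environment. The basic
property of the model is the following. {\em Equation~(\ref{Langevin}) has
a causal stationary solution which attracts all others. At each time,
$(v,b)$ is a standard Gaussian vector independent of the environment.
Hence $u$ is standard Gaussian at every $\Rey$.}

To prove this, fix the environment and one component. Put $X=(v,b)^T$ and
$\hat e=(0,1)^T$. Then $\dot X=\mathsf LX+\sqrt{2\gamma}\,\hat e\,\Gamma_2$
with $\mathsf L+\mathsf L^T=-2\gamma\hat e\hat e^T$. Let $\mathsf T(t,t')$
be the propagator of $\mathsf L$. Without noise,
$d|X|^2/dt=-2\gamma b^2$. Both $A$ and $\gamma$ are positive almost
everywhere. If $|X|$ is conserved on an interval, then $b=0$ there, and
therefore $v=0$. So the numbers $-\ln\|\mathsf T(j+1,j)\|$ form a
stationary positive sequence. By Poincar\'e recurrence its sum diverges in
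both time directions, and $\mathsf T(t,t')\to0$ as $t\to\infty$ or
$t'\to-\infty$. The identity
$\partial_{t'}(\mathsf T\mathsf T^T)=2\gamma\mathsf T\hat e\hat e^T\mathsf T^T$
now shows that
\be
X(t)=\int_{-\infty}^t\sqrt{2\gamma(t')}\,\mathsf T(t,t')\hat e\,
\Gamma_2(t')\,dt'
\ee
converges and has unit covariance matrix, whatever the environment. The
difference of two solutions tends to zero. This proves the claim.

\section{The conditional acceleration statistics}
\label{Sec:Cond}

First we find the PDF. Let $G_s$ be the centered Gaussian density in
$d$ dimensions with variance $s$ per component, and let $\pi_n(R)$ be the
probability that $N=n$. At a given time $U$, $\dot U$, $v$, $b$ and the
multipliers are mutually independent. Given $u$, the vector $U$ is
Gaussian with mean $ru$ and variance $r\sigma^2$. Equation~(\ref{a})
therefore gives, with no adiabatic approximation,
\begin{align}
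P(a|u)=\int dU\,&G_{r\sigma^2}(U-ru)\nonumber\\
&\times\sum_{n\ge0}\pi_n(w\Rey)\,G_{r+\sigma^2\nu w^38^n}(a).
\label{PDF}
\end{align}
The marginal PDF is the same expression with $G_r(U)$ as the first
factor. For $W$ uniform on $(0,2)$ the weights are elementary. In that
case $Y-\ln2$ is exponentially distributed, and the probability that
$N>n$ is $1-e^{-x}\sum_{j<n}x^j/j!$ if $x=\ln(2^{-n}R)>0$, and zero
otherwise.

By symmetry, $\la a|u\ra=0$. For a single component this is a known
kinematic necessity: stationarity gives
$\la a\phi'(u)\ra=d\la\phi(u)\ra/dt=0$ for every test function $\phi$.
The nonzero conditional mean of Ref.~\cite{Aringazin} thus cannot be
retained in any stationary model with $a=\dot u$.

Second we compute the moments. Write $\la\cdot\ra_z$ and $Q_z$ for
averages and probabilities when each multiplier is weighted by
$W^{z/2}/\la W^{z/2}\ra$. Differentiating Eq.~(\ref{zeta}) gives
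\be\label{meanY}
\la Y\ra_z=[1+2\zeta'(z)]\ln2 .
\ee
For $s>0$ let $F_s(R)=\la2^{sN}\ra$ at fixed $R$, and let $\chi>0$ be the
root of $\chi+\zeta(2\chi)=s$, that is, of $2^s\la e^{-\chi Y}\ra=1$. We
claim that
\begin{gather}
R^\chi\le F_s(R)\le CR^\chi\qquad(R\ge1),\label{Fbounds}\\
\lim_{R\to\infty}\frac{F_s(R)}{R^\chi}=K_s\equiv
\frac{2^s-1}{\chi\la Y\ra_{2\chi}} .\label{Flimit}
\end{gather}
Changing the measure up to the bounded stopping time $N$ gives
$F_s=R^\chi\la R_N^{-\chi}\ra_{2\chi}\ge R^\chi$. Next, condition on the
first multiplier. For $x>0$ the function $f(x)=e^{-\chi x}F_s(e^x)$
satisfies
\be
f(x)=\la f(x-Y);\,Y<x\ra_{2\chi}+g(x),
\ee
where $g(x)=2^se^{-\chi x}\,\mathrm{Prob}(Y\ge x)$, and a semicolon
restricts an average to an event. Iterating, and using $Y\ge\ln2$, we get
$f\le2^s/(1-2^{-\chi})$. The key renewal theorem~\cite{Feller} states
that a bounded solution of such an equation, with non-arithmetic $Y$ and
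nonincreasing integrable $g$, tends to $\int_0^\infty g\,dx$ divided by
the mean of $Y$. The integral is $(2^s-1)/\chi$, which proves
Eq.~(\ref{Flimit}).

For $s=2$ we have $\chi=1$. The mean of the model dissipation
$\nu\gamma^2$ therefore has the finite limit $K_2\la w^3\ra$ as $\nu\to0$.

For $p\ge2$ define $\chi_p$, $\mu_p$ and $q_p$ by
\be\label{exponents}
\begin{gathered}
\chi_p+\zeta(2\chi_p)=3p/2,\\
\mu_p=\chi_p-p/2,\qquad q_p=\chi_p+3p/2 .
\end{gathered}
\ee
Since $\zeta(p)\le p/2$, we have $\mu_p>0$. Now
$\la A^p|U\ra=\nu^{p/2}w^{3p/2}F_{3p/2}(w\Rey)$. After division by
$\Rey^{\mu_p}$ this tends to $K_{3p/2}w^{q_p}$ and is bounded by
$C(w^{3p/2}+w^{q_p})$. The term $\dot U$ in Eq.~(\ref{a}) has moments
independent of $\Rey$ and drops out. By dominated convergence,
\be\label{moments}
\lim_{\Rey\to\infty}\frac{\la|a|^p|u\ra}{\Rey^{\mu_p}}
=\sigma^p\la|b|^p\ra K_{3p/2}\,\la w^{q_p}|u\ra ,
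\ee
and likewise without conditioning. The last factor is an absolute moment
of a shifted Gaussian vector. The standard formula for it yields
\be\label{Kummer}
\boxed{\lim_{\Rey\to\infty}\frac{\la|a|^p|u\ra}{\la|a|^p\ra}
=\sigma^{q_p}\,{}_1F_1\Big(\!-\frac{q_p}2;\frac d2;
-\frac{r|u|^2}{2\sigma^2}\Big)}
\ee
This function equals $\sigma^{q_p}$ at $u=0$, is parabolic nearby, and
grows as $|u|^{q_p}$ at large speeds. Once the exponents are known, the
single number $r$ fixes the velocity dependence at all orders. Without
intermittency $\zeta(p)=p/2$, and $q_2$ takes the Heisenberg-Yaglom value
$9/2$. For $q_2=6$ the function would be a cubic polynomial in $|u|^2$,
the form proposed in Ref.~\cite{Sawford03}.

Third, Ref.~\cite{Aringazin} starts from the observation that the PDF at
$u=0$ almost coincides with the unconditional one. The model has an exact
counterpart of this. Given $u=0$, the vector $U$ is distributed as
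$\sigma$ times the unconditional $U$. Also $A=w^2(8^N/R)^{1/2}$, where the
law of $N$ depends only on $R=w\Rey$. Hence the small-scale acceleration
$a_{\rm s}=\sigma Ab$ satisfies
\be\label{zero}
P(a_{\rm s}|u=0;\Rey)=\sigma^{-2d}P(a_{\rm s}/\sigma^2;\sigma\Rey).
\ee
Normalized to unit variance, the PDF at zero velocity is the
unconditional PDF at the somewhat lower Reynolds number $\sigma\Rey$.

Fourth, the far tails are stretched exponentials. Let $2^{1-2h_0}$ be the
essential supremum of $W$. At fixed $\Rey$ and $u$, and also without
conditioning,
\be\label{tail}
\lim_{x\to\infty}\frac{\ln[-\ln\mathrm{Prob}(|a|>x\,|\,u)]}{\ln x}
=\frac{2+4h_0}{4+5h_0}.
\ee
To see this, put $\kappa(h)=3(1+h)/(1+2h)$. For $R>1$ we have
$N\le1+\log_2R/(1+2h_0)$, so $A\le C(1+w)^{\kappa(h_0)}$. As $U$, $\dot U$
and $b$ are Gaussian, the probability is at most
$C\exp(-cx^{2/[1+\kappa(h_0)]})$. Conversely, take $h>h_0$ and require the
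first $\lceil\log_2R/(1+2h)\rceil$ multipliers to exceed $2^{1-2h}$. This
costs only a power of $w$ and gives $A\ge cw^{\kappa(h)}$. Requiring also
that $w$ and $|b|$ be of order $x^{1/[1+\kappa(h)]}$ gives the lower bound
$\exp(-Cx^{2/[1+\kappa(h)]})$. Letting $h\to h_0$ proves
Eq.~(\ref{tail}).

Finally we specify $W$. The She-L\'ev\^eque exponents~\cite{SL}
$\zeta_E(q)=q/9+2[1-(2/3)^{q/3}]$ can be built in exactly. Let $l$ be the
logarithm of the inverse eddy size, and let the logarithm of the eddy
velocity be $\Xi(l)=-l/9-\frac13\ln(3/2)\,\Pi(l)$, with $\Pi$ a Poisson
process of rate 2. Then $\la e^{q\Xi(l)}\ra=e^{-l\zeta_E(q)}$. The
logarithm of the turnover frequency, $l+\Xi(l)$, has positive mean drift
and no upward jumps. It therefore reaches $\ln2$ without overshoot at
some $l_*$. Set $W=2e^{2\Xi(l_*)}$. For $q\ge0$ we have $\zeta_E(q)\le q$,
so the martingale $e^{q\Xi+l\zeta_E(q)}$ is at most $2^q$ up to $l_*$.
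Optional stopping gives
\be\label{bridge}
\zeta\big(q-\zeta_E(q)\big)=\zeta_E(q).
\ee
This is the Eulerian-Lagrangian relation of Refs.~\cite{Borgas,Biferale}.
The case $q=3$ shows that $\la W\ra=1$. The values of $W$ are
$2^{3/4}(2/3)^{3j/4}$ with $j=0,1,\dots$, so all our assumptions hold.
Equation~(\ref{exponents}) becomes $q_p+\zeta_E(q_p)=3p$, whence
$q_2=4.57$ and $\mu_2=0.57$, as predicted in Ref.~\cite{Biferale}.

Other multipliers are equally admissible. With $\Rey\propto R_\lambda^2$,
the moments in Kolmogorov units scale as $R_\lambda^{\xi_p}$, where
$\xi_p=2\chi_p-3p/2$. Table~\ref{Tab} gives the roots of
Eq.~(\ref{exponents}) for three laws. The uniform law, introduced for
Eulerian cascades by Novikov~\cite{Novikov}, has no parameter and gives
$\chi_p+\log_2(1+\chi_p)=3p/2$. The three-valued law takes the values
$2$, $1$, $1/18$ with probabilities $0.17$, $0.65$, $0.18$. We chose it to
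fit the DNS row, so it shows only that those exponents are attainable.

\begin{table}[t]
\caption{\label{Tab} Reynolds number exponents $\xi_p$ of acceleration
moments, and velocity exponent $q_2$ of the conditional variance.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\xi_2$ & $\xi_4$ & $\xi_6$ & $q_2$\\ \hline
She-L\'ev\^eque & 0.14 & 1.00 & 2.30 & 4.57\\
Uniform & 0.23 & 1.50 & 3.32 & 4.61\\
Three-valued & 0.23 & 1.59 & 4.01 & 4.61\\
DNS~\cite{Buaria22} & 0.25 & 1.60 & 3.95 & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

In all three cases $q_2$ is close to the value $9/2$ favored by
experiment~\cite{Crawford}. With $d=3$, $q_2=4.61$ and $r=0.15$,
Eq.~(\ref{Kummer}) gives $0.69$, $0.99$, $1.70$, $2.59$ at kinetic
energies 0, 1, 3, 5 times the mean. The exponential fit to DNS of
Ref.~\cite{Zamansky} gives $0.69$, $0.96$, $1.86$, $3.63$. The two are
close over the bulk of the velocity distribution, and our curve is lower
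at high energies.

\section{The velocity increment statistics}
\label{Sec:Incr}

Let $S_p(\tau)=\la|u(\tau)-u(0)|^p\ra$, with $p\ge2$ and $0<\tau\le1$. In
this section $c$ and $C$ are positive constants independent of $\tau$ and
$\Rey$, and $\asymp$ means equality up to such constants. Define
\be
M(z)=\tau^{\zeta(z)}(\tau\Rey)^{(z-p)/2},\quad
M_*=\min_{p\le z\le2\chi_p}M(z).
\ee
{\em For all $\Rey\ge1$ and $0<\tau\le1$,}
\be\label{main}
\boxed{\ c\Lambda M_*\le S_p(\tau)\le CM_*\ }
\ee
{\em where $\Lambda=1$ if the minimum is at an endpoint, and
$\Lambda=(1+\ln\Rey)^{-1/2}$ otherwise.}

The function $\ln M(z)$ is convex and is stationary when $\tau$ equals
$\tau_z=\Rey^{-1/[1+2\zeta'(z)]}$. Thus
\begin{align}
S_p&\asymp\tau^{\zeta(p)} && (\tau\ge\tau_p),\\
S_p&\asymp\tau^p\Rey^{\mu_p} && (\tau\le\tau_{2\chi_p}).
\end{align}
In between, at $\tau=\tau_z$, we have $M_*=\tau^{ph+\zeta(z)-zh}$ with
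$h=\zeta'(z)$. This is the Lagrangian form of the Frisch-Vergassola
law~\cite{FV,Chevillard}. In particular, for $\tau=\tau_z$ with $2<z\le4$,
$S_4$ still follows its inertial law while $S_2$ has fallen below its own
by a power of $\Rey$. The flatness then exceeds its inertial
extrapolation by a power of $\Rey$. This is the rapid rise that is absent
from the process of Ref.~\cite{Viggiano}.

The proof has six steps. The first five show that $S_p$ is comparable to
a moment of the stopped cascade, and the last evaluates that moment.

{\em 1. The stopped cascade.} Put $B_n=(2^n\epsilon_n)^{1/2}$ and, for a
fixed number $R>0$,
\be
H(m,R)=\la B^p_{m\wedge N}\ra,\qquad m\wedge N=\min(m,N).
\ee
We have $B_{n+1}\le2B_n$, $B_n\le2^n$ and $B_n^2=8^nR_n/R$. Hence
\be\label{sandwich}
B_N^2\le8^N/R<8B_{N-1}^2,
\ee
the second inequality being for $N\ge1$. Let
$\rho=\la(2W)^{p/2}\ra=2^{p-\zeta(p)}>1$. Summing the increments in $m$
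gives
\be\label{Hsum}
H(m,R)=1+(\rho-1)\sum_{n<m}\la B_n^p;\,R_n>1\ra .
\ee
So $H$ is nondecreasing in both arguments. Raising $m$ by one, or
doubling $R$, raises $m\wedge N$ by at most one. Therefore
\be\label{doubling}
H(m+1,R),\ H(m,2R)\le2^pH(m,R).
\ee
From now on $m$ is defined by $2^{-m-1}<\tau\le2^{-m}$. We shall prove
\be\label{SH}
S_p(\tau)\asymp\tau^pH(m,\Rey).
\ee

{\em 2. Increments in a fixed environment.} Fix the environment and one
component. For a function $f$ on $[0,\tau]$,
\be\label{var}
\mathrm{Var}\int_0^\tau fb\,dt\le2\int_0^\tau\frac{f^2}\gamma\,dt .
\ee
Indeed, solve $\dot\psi=-\mathsf L^T\psi-f\hat e$ with $\psi(\tau)=0$. Then
$\int fb\,dt=\psi(0)\cdot X(0)+\int\sqrt{2\gamma}\,\psi_2\Gamma_2\,dt$,
whose variance is $V_f=|\psi(0)|^2+2\int\gamma\psi_2^2\,dt$. Integrating
$d|\psi|^2/dt=2\gamma\psi_2^2-2f\psi_2$ gives $V_f=2\int f\psi_2\,dt$. By
the Cauchy-Schwarz inequality this is at most
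$(2V_f\int f^2/\gamma\,dt)^{1/2}$, which proves Eq.~(\ref{var}).

Let $V$ be the variance of $\delta v=\int_0^\tau Ab\,dt$. Let $b^0$ solve
the equation for $b$ without the term $-Av$, with the same noise and
initial value. The variance of $\int_0^\tau Ab^0dt$ is
\be\label{V0}
V_0=\int_0^\tau\!\!\int_0^\tau A(t)A(t')\,
e^{-|\int_t^{t'}\gamma|}\,dt\,dt' .
\ee
We have $b-b^0=-\int_0^te^{-\int_{t'}^t\gamma}A(t')v(t')\,dt'$, and $v$ has
unit variance. So $\int A(b-b^0)\,dt$ has root mean square at most
$V_0/2$. The proof of Eq.~(\ref{var}) applies to $b^0$ as well. Thus
\be\label{VV0}
\sqrt V\ge\sqrt{V_0}-\tfrac12V_0,\qquad V_0\le2\int_0^\tau\nu\gamma^2dt .
\ee

{\em 3. Time-integrated dissipation.} Work in the clock $\theta$ with $R$
fixed, and put $E(\theta)=4^{N(\theta)}/R$. Let $\mathcal F_k$ denote the
full histories of levels $1,\dots,k$. For an integer $m\ge0$ and an
interval $J$ of length at most $2^{-m}$, let
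$Z=\int_JE\,1_{N>m}\,d\theta$. We claim that for $s\ge1$
\be\label{lemma}
\begin{gathered}
\la Z^s|\mathcal F_m\ra\le CD^s,\\
D^s\equiv2^{-m(s-1)}\int_J\epsilon_m^s1_{N>m}\,d\theta ,
\end{gathered}
\ee
with $C$ independent of $m$, $R$ and $J$. This is a version, for a stopped
cascade, of the moment bound of Kahane and Peyri\`ere~\cite{KP}.

Put $E_k=\la E|\mathcal F_k\ra$ and $Z_k=\la Z|\mathcal F_k\ra$. Where
$N\le k$ we have $E_k=E$. Where $N>k$ we have $E_k=4^kF_2(R_k)/R$, and
Eq.~(\ref{Fbounds}) gives
\be\label{Ek}
\epsilon_k\le E_k\le C\epsilon_k .
\ee
Where $N=k\ge1$ we have $E<4\epsilon_{k-1}$. It follows that
$|E_k-E_{k-1}|\le C\epsilon_{k-1}1_{N\ge k}$. H\"older's inequality also
gives $Z_m\le CD$, which settles the case $s=1$.

Let $s>1$ and $k>m$, and let $I_j$ be the intervals between redraws of
level $k$. Given these intervals and $\mathcal F_{k-1}$, the difference
$Z_k-Z_{k-1}$ is a sum of independent centered terms. The $j$th term is
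bounded by $Cx_j$, where
\be
x_j=\int_{J\cap I_j}\epsilon_{k-1}1_{N\ge k}\,d\theta .
\ee
By Eq.~(\ref{Ek}), $\sum_jx_j\le Z_{k-1}$. The interval containing a
given $\theta$ is independent of $\mathcal F_{k-1}$, and its length is a
sum of two exponential variables of mean $2^{-k}$. Applying H\"older's
inequality on each $I_j$, we find
\be\label{xs}
\Big\la\sum_jx_j^s\Big|\mathcal F_m\Big\ra\le C\lambda^{k-m}D^s,\quad
\lambda=2^{1-s}\la W^s\ra .
\ee
Conditions (\ref{W}) imply $\lambda<1$.

Let $\|\cdot\|$ be the $L^s$ norm conditional on $\mathcal F_m$. The
Marcinkiewicz-Zygmund inequality bounds the norm of a sum of independent
centered terms by a constant times the norm of their root sum of squares.
Moreover,
\be
\Big(\sum x_j^2\Big)^{1/2}\le\Big(\sum x_j\Big)^\alpha
\Big(\sum x_j^s\Big)^{(1-\alpha)/s},
\ee
with $\alpha=0$ for $s\le2$ and $\alpha=(s-2)/(2s-2)$ for $s>2$. Since
$\|Z_{k-1}\|\le\|Z\|$, we obtain
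\be
\|Z_k-Z_{k-1}\|\le C\|Z\|^\alpha\big(\lambda^{(k-m)/s}D\big)^{1-\alpha}.
\ee
As $N$ is bounded, $Z$ is bounded and $Z_k=Z$ for large $k$. Summing over
$k$ gives $\|Z\|\le CD+C\|Z\|^\alpha D^{1-\alpha}$. Because $\alpha<1$,
Eq.~(\ref{lemma}) follows.

{\em 4. Upper bound in Eq.~(\ref{SH}).} Condition on the path of $U$. Let
$\bar w$ be the maximum of $1$ and of $w$ on $[0,1]$, and let
$\bar R=\bar w\Rey$. Split $\delta v$ into the integrals of $Ab$ over the
times when $N\le m$ and when $N>m$.

For the first part, recall that $A=w^2(8^N/R)^{1/2}$, and that
$A\le w^{3/2}$ if $N=0$. Equations~(\ref{sandwich}) and (\ref{Hsum}) give
$\la A^p;N\le m\,|\,U\ra\le C\bar w^{2p}H(m,\bar R)$. By Minkowski's
inequality the $p$th moment of this part is at most
$C\tau^p\bar w^{2p}H(m,\bar R)$.

Given the environment, the second part is Gaussian. By Eq.~(\ref{var})
its variance is at most
\be
2\int\nu w4^N1_{N>m}\,d\theta\le
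2\bar w^2\int\bar E\,1_{\bar N>m}\,d\theta ,
\ee
where $\bar E$ and $\bar N$ refer to the fixed value $\bar R$. The range of
$\theta$ is covered by at most $2\bar w$ intervals of length $2^{-m}$. On
each of them, Eq.~(\ref{lemma}) with $s=p/2$ gives
$\la Z^{p/2}\ra\le C2^{-mp}\la B_m^p;\bar N>m\ra$. So the $p$th moment of
this part is at most $C\tau^p\bar w^{3p/2}H(m,\bar R)$.

By Eq.~(\ref{doubling}), $H(m,\bar R)\le(2\bar w)^pH(m,\Rey)$. All moments
of $\bar w$ are finite, since $\bar w\le1+|U(0)|+\int_0^1|\dot U|dt$. The
increment of $U$ contributes at most $C\tau^p$, and $H\ge1$. This proves
the upper bound.

{\em 5. Lower bound in Eq.~(\ref{SH}).} Given the environment, $\delta v$
is a centered Gaussian vector and the increment of $U$ is fixed. By
convexity, $S_p\ge\sigma^p\la V^{p/2}\ra$. We estimate $V$ on a favorable
event. Take a small constant $\eta\le1/16$. Until $\eta$ is fixed, $c$ and
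$C$ do not depend on it.

Require that $\eta\le w\le2\eta$ on $[0,1]$. This has positive
probability, because constant paths lie in the support of the Gaussian
process (\ref{U}). Define $m'\ge m$ by $2^{-m'-1}<2\eta\tau\le2^{-m'}$. The
clock interval $J$ corresponding to $[0,\tau]$ then has length between
$2^{-m'-2}$ and $2^{-m'}$. Require also that no level up to $m'$ is
redrawn in $J$. This has probability at least $e^{-2}$ and is independent
of the values of the multipliers.

Let $n(\theta)$ be the stopping level for the fixed value
$R_-=\eta\Rey$, and let $E=4^n/R_-$. Then $n\le N\le n+1$. In
Eq.~(\ref{V0}) we have $\gamma\,dt=2^Nd\theta$, and $A\,dt$ lies between 1
and 4 times $\eta(8^n/R_-)^{1/2}d\theta$. The quantity
$y=4^{-m'}B^2_{m'\wedge n}\le1$ is constant on $J$. Denoting by
$\la\cdot\ra'$ the average given $U$ and $\mathcal F_{m'}$, we show that
\be\label{Vlow}
\la V\ra'\ge c\eta^2y .
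\ee

Suppose $n\le m'$. Then $n$ is constant on $J$ and the exponent in
Eq.~(\ref{V0}) is at most 2 in magnitude. By Eq.~(\ref{sandwich}),
$V_0\ge c\eta^2y$. Also $V_0\le16\eta^24^{-m'}8^n/R_-$, which is at most
$32\eta^2$ for $n\ge1$ and at most $16\eta$ for $n=0$. Hence $V_0\le1$,
and Eq.~(\ref{VV0}) gives $V\ge V_0/4$.

Suppose $n>m'$, so that $y=2^{-m'}\epsilon_{m'}$. For $\theta$ in the first
half of $J$, with $n(\theta)=k$, keep in Eq.~(\ref{V0}) only
$\theta'\in[\theta,\theta+2^{-k-2}]\subset J$. With probability at least
$e^{-1/2}$, whatever the multipliers at $\theta$, none of the levels
$m'+1,\dots,k$ is redrawn in this window. Then $n=k$ throughout the window,
the exponent is at most $1/2$, and the inner integral is at least
$c\eta^2E(\theta)$. By Eq.~(\ref{Ek}), $\la V_0\ra'\ge c\eta^2y$. On the
other hand, Eq.~(\ref{VV0}) gives $V_0\le16\eta^2\int_JE\,d\theta$. So
Eq.~(\ref{lemma}) with $s=2$ gives $\la V_0^2\ra'\le C\eta^4y^2$. By
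Eq.~(\ref{VV0}) and Minkowski's inequality,
\be
\sqrt{\la V\ra'}\ge c\eta\sqrt y-C\eta^2y .
\ee
Since $y\le1$, fixing $\eta$ small enough proves Eq.~(\ref{Vlow}).

Jensen's inequality now gives
$S_p\ge c\la y^{p/2}\ra=c\,2^{-m'p}H(m',\eta\Rey)$. By monotonicity and
Eq.~(\ref{doubling}) this is at least $c\tau^pH(m,\Rey)$. Equation
(\ref{SH}) is proved.

{\em 6. Evaluation of $H$.} Set $R=\Rey$. For $p\le z\le2\chi_p$ put
\be
\beta=3p/2-z/2-\zeta(z),\qquad\omega=(z-p)/2 .
\ee
Both are nonnegative, and they do not vanish together. On the first $n$
multipliers $Q_z$ has density $(R_n/R)^{z/2}2^{n[z/2+\zeta(z)]}$. Changing
the measure in Eq.~(\ref{Hsum}), we find
\be\label{tilt}
\tau^pH\asymp\tau^p+M(z)\Big\la\sum_{n<m\wedge N}
2^{-(m-n)\beta}R_n^{-\omega}\Big\ra_z
\ee
uniformly in $z$. The numbers $R_n$ in the sum exceed 1 and decrease by at
least a factor 2 at each step. So the sum is at most the smaller of
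$(1-2^{-\beta})^{-1}$ and $(1-2^{-\omega})^{-1}$, which is bounded
uniformly in $z$. Also $\tau^p\le M(z)$. This gives the upper bound in
Eq.~(\ref{main}).

For the lower bound take $z$ to be the minimizer. By Eq.~(\ref{meanY}),
$\ln R_n$ is under $Q_z$ a random walk with mean
$[1+2\zeta'(z)]\ln(2^{-n}/\tau_z)$. Its steps have variance bounded away
from zero and bounded third moments, uniformly in $z$. By the central limit
theorem it lies on either side of its mean with probability at least $c$.
The cases $m=0$ and $\Rey=1$ are covered by the term $\tau^p$ in
Eq.~(\ref{tilt}). Three cases remain.

If $z=p$, then $\tau\ge\tau_p$ and $\omega=0$. The mean of $\ln R_{m-1}$ is
positive, so the term $n=m-1$ has average at least $c$.

If $z=2\chi_p$, then $\tau\le\tau_z$ and $\beta=0$. The mean of
$\ln R_{m+1}$ is negative, so $Q_z(N\le m+1)\ge c$. By
Eq.~(\ref{doubling}) we may replace $m$ by $m+1$. The spacing of the $R_n$
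gives
\be
Q_z(\ln R_{N-1}>x)\le\sum_{j\ge0}Q_z(Y>x+j\ln2),
\ee
which tends to zero as $x\to\infty$, uniformly in $R$. So the term $n=N-1$
has average at least $c$.

If $z$ is interior, then $\tau=\tau_z$ and the mean of $\ln R_{m-1}$ is
bounded. By the Berry-Esseen theorem~\cite{Feller}, the distribution
function of $\ln R_{m-1}$ differs from the Gaussian one by at most
$C/\sqrt m$. Hence $Q_z(0<\ln R_{m-1}\le x)\ge c/\sqrt m$ for a large fixed
$x$ and all large $m$. Here $m\le C(1+\ln\Rey)$. If $m$ is bounded then so
is $\Rey$, and the term $\tau^p$ suffices. This completes the proof of
Eq.~(\ref{main}).

\section{Discussion and conclusions}
\label{Sec:Disc}

The description of Ref.~\cite{Aringazin} assumed a Gaussian velocity and
fitted the velocity dependence of the noise. In the present model the
dynamics generates the Gaussian velocity, and the velocity dependence
follows from the cutoff rule. The same inputs, $r$ and the law of $W$,
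determine the conditional and unconditional PDFs, their dependence on
Reynolds number, and the structure functions at all lags.

Two features make this possible. The conservative coupling of $v$ and $b$
preserves the Gaussian law however violently the coefficients fluctuate.
The dissipative level is a stopping time of the cascade, so that the
steepest-descent rules of the multifractal formalism become statements of
renewal theory.

The model makes predictions that do not depend on the choice of $W$.
Equations~(\ref{exponents}) and (\ref{Kummer}) give
\be
q_p=\frac{9p}4+\frac{\xi_p}2,\qquad
\frac{\la|a|^p|u=0\ra}{\la|a|^p\ra}\to\sigma^{q_p}.
\ee
The DNS values of $\xi_2$ and $\xi_4$ thus imply that, at high Reynolds
numbers, the logarithms of this ratio for $p=4$ and $p=2$ stand in the
proportion $2.1$, whatever $r$ may be. This can be tested on existing data.

There are several limitations. The model is not derived from the
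Navier-Stokes equation, and we have not fitted Eq.~(\ref{PDF}) to measured
histograms. Its acceleration jumps when $N$ changes, so it lacks the
smoothness achieved in Ref.~\cite{Viggiano}. Its power $u\cdot a$ is
symmetrically distributed, so it lacks the irreversibility described in
Ref.~\cite{Zamansky}. The small conditional mean seen in
experiment~\cite{Mordant} is beyond any stationary model. The asymptotic
tail exponent (\ref{tail}) is at least $1/2$, above the value $0.4$ fitted
over the measured range.

The fit in Table~\ref{Tab} also has a limited meaning. It is obtained by
giving up the Eulerian relation (\ref{bridge}), as the results of
Ref.~\cite{Buaria22} require. The quantity $\nu\gamma^2$ should then not be
identified with the pointwise dissipation of the flow. Moreover, the
three-valued law makes $\zeta(p)$ saturate at $2.56$, whereas saturation
near $2$ has been reported~\cite{Buaria23}.

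In summary, an exactly Gaussian velocity, a strongly velocity dependent
acceleration, and multifractal statistics with a fluctuating dissipative
time are realized together by one causal Langevin model, and each of these
properties has been derived from its equations.

\end{document}
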